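\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bt}{\mathbb T}
\newcommand{\bn}{\mathbb N}
\newcommand{\bq}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\newcommand{\Sh}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[IFS, invariant measures, and bases of exponentials]{Iterated function systems, invariant measures,\\ and Schauder bases of exponentials}
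\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Fourier bases for fractal measures without assuming a Hadamard duality. We prove that $L^2(\mu)$ has a Schauder basis of exponentials in each of the following cases. (1) $\mu$ is a singular measure of an affine iterated function system in $\br^d$ with integer matrix and integer digits, not supported in a hyperplane; weights and overlaps are arbitrary. (2) $\mu$ is a weakly mixing invariant measure of an endomorphism of a torus. (3) $\mu$ is the symmetric Cantor measure with any real scale $\theta>2$, or a Pisot Bernoulli convolution. Many of these measures have no Fourier frame.

Apart from one explicit case, in which the measure must first be symmetrized, the basis constant and the lower Riesz bound can be taken arbitrarily close to $1$, and the upper Riesz bound of $N$ basis vectors can be made to grow arbitrarily slowly with $N$. The proof uses a Fock space limit, a Liouville theorem, and a slightly supercritical tree of frequencies.
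\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Classical Fourier series are useful because every square integrable function on an interval is the sum of exactly one series of pure frequencies. It is natural to ask for the same when the interval is replaced by a fractal, and Lebesgue measure by a singular measure $\mu$. There is then no group to supply the frequencies. Nevertheless, Jorgensen and Pedersen \cite{JoPe98} found an orthonormal basis (ONB) of exponentials for the Cantor measure of scale $4$. They also showed that for scale $3$ no three exponentials are mutually orthogonal.

Dutkay and Jorgensen \cite{DuJo06} placed this question in a dynamical setting. They studied the measures of affine iterated function systems (IFSs) and the invariant measures of Ruelle operators, and they asked which fractals have Fourier bases. Their bases come from a complex Hadamard matrix. This is a rigid arithmetic condition, and it is lost when the scale, a digit, or a probability is changed. It was long hoped that frames would remove the rigidity, but it is now known that the middle-third Cantor measure has no Fourier frame \cite{DLT26,FSW26}.

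In this paper we show that the existence and uniqueness of Fourier series do not depend on a Hadamard matrix. We find frequencies $\lambda_1,\lambda_2,\dots$ such that every $f\in L^2(\mu)$ has exactly one norm convergent expansion
\[
f(x)=\sum_{n=1}^\infty c_ne^{2\pi i\lambda_n\cdot x}.
\]
We do this for every affine IFS measure with integer matrix and digits that is singular in its affine hull, in any dimension, with any probabilities and any overlaps (Theorem \ref{thifs}). We do it for every weakly mixing invariant measure of a toral endomorphism (Corollary \ref{corinv}), and so for the Perron--Frobenius measures of positive H\"older weights. And we do it for the Cantor measures of all real scales $\theta>2$ (Theorem \ref{thcantor}).

The bases are close to orthonormal. Their partial sum operators have norm at most $1+\varepsilon$, one half of Parseval's identity holds up to $\varepsilon$, and the other half holds up to a factor that grows as slowly as we wish. The only exception occurs when $\mu$ is comparable with, but different from, one of its reflections. Then these estimates hold for an equivalent norm. For a measure without frames the growing factor cannot be removed.

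All of this follows from Theorem \ref{thmain}, our main result, whose hypothesis is a property that we call branching. The basis is built in finite blocks. Each block has to reach a new function while staying almost orthogonal to the earlier blocks. In Sections \ref{SPos} and \ref{SLiou} we find exponentials whose span does this, with no control on their Gram matrix. In Section \ref{SBasis} we replace them by the leaves of a tree, which form a well behaved basis. Sections \ref{SIFS} and \ref{SReal} verify the hypothesis in the cases listed above. The examples in Section \ref{SEx} show, among other things, that singularity alone is not enough.

\section{Definitions and background}\label{SDB}

Throughout, $\mu$ is a compactly supported Borel probability measure on $\br^d$, $H=L^2(\mu)$, and $e_t(x)=e^{2\pi it\cdot x}$ for $t\in\br^d$. Inner products are linear in the first variable, and $P_W$ is the orthogonal projection onto $W$. We write $\hat\mu(t)=\int e_t\,d\mu$. An \emph{exponential subspace} of $H$ is the span of finitely many $e_t$.

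\begin{definition}\label{defnear}
We call $\mu$ \emph{nearly spectral} if, for every $\varepsilon>0$ and every non-decreasing unbounded $\Delta\colon\bn\to[1,\infty)$, there is a Schauder basis $(e_{\lambda_n})_{n\ge1}$ of $H$ with the following properties.
\begin{enumerate}
\item The partial sum operators satisfy $\sup_n\|S_n\|\le1+\varepsilon$ and $\|S_n\|\to1$.
\item If at most $N$ of the numbers $c_n$ are non-zero, then
\[
(1-\varepsilon)\sum|c_n|^2\le\Big\|\sum c_ne_{\lambda_n}\Big\|^2\le(1+\varepsilon)\Delta(N)\sum|c_n|^2 .
\]
\end{enumerate}
\end{definition}

For $f=\sum c_ne_{\lambda_n}$ we have $\|f\|^2=\sum\bar c_n\ip f{e_{\lambda_n}}$. So such a basis also satisfies the lower frame inequality $\sum|\ip f{e_{\lambda_n}}|^2\ge(1-\varepsilon)\|f\|^2$.

\begin{definition}
Let $\mu^b$ be the image of $\mu$ under $x\mapsto b-x$. The measure $\mu$ is \emph{symmetric} if $\mu^b=\mu$ for some $b$. It is \emph{skew} if it is not symmetric, but $\mu^b\le C\mu$ for some $b$ and some $C<\infty$.
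\end{definition}

By reflecting, $\mu^b\ll\mu$ implies $\mu\ll\mu^b$, and $\mu^b\le C\mu$ implies $\mu\le C\mu^b$. There is at most one $b$ with $\mu^b\ll\mu$, because a compact set has at most one center of symmetry.

We now describe what was known. For $\theta>1$ let $\mu_\theta$ be the distribution of $\sum_{j\ge1}\omega_j\theta^{-j}$, where the $\omega_j$ are independent and uniform in $\{0,1\}$. The construction of ONBs from Hadamard matrices, begun in \cite{JoPe98,Str00,LaWa02,DuJo06}, was completed by Dutkay, Haussermann and Lai \cite{DHL19}. Dai \cite{Dai12} proved that $\mu_\theta$ has an ONB of exponentials only if $\theta$ is an even integer. Strichartz \cite{Str00} asked whether $\mu_3$ has a Fourier frame. The answer is no, by work of de Dios Pont, Liehr and Taylor \cite{DLT26} and of Fu, Song and Wang \cite{FSW26}. There are also no Fourier frames for $\mu_\theta$ with $\theta<2$ \cite{WaTa26}, or for non-overlapping affine IFSs with unequal probabilities \cite{DuLa14}.

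In another direction, Herr and Weber \cite{HeWe17} obtained Fourier expansions for all singular measures on the circle; see \cite{BHJW24} for higher dimensions. Those expansions are not unique. Semenov \cite{Sem26} constructed a Schauder basis of exponentials on an interval which is not a Riesz basis. The work closest to ours is that of Freeman, Liehr and Taylor \cite[Theorem 13.1]{FLT26}. They construct a weight $w$ on $\br$ such that $L^2(w)$ has an exponential basis with constant less than $1+\varepsilon$. They too use auxiliary variables and add one block at a time. In their problem the weight may be chosen, whereas here the measure is given.

Several of our tools are adapted from other subjects. Weak limits of characters are a classical device in the study of singular measures \cite{HMP86}. Lemma \ref{lemfock} is a form of the toy Fock space approximation \cite{Mey93}. The tree in Section \ref{SBasis} is tuned just above the Kesten--Stigum threshold; see \cite{EKPS00}. Section \ref{SReal} uses averages like those of Strichartz \cite{Str90}, and it applies the theorem of Marcus, Spielman and Srivastava to exponentials in the manner of \cite{NOU16}.

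\section{Setup}\label{Setup}

A \emph{pointed space} is a Hilbert space $\K$ with a distinguished unit vector $\one$. Every $F\in H\otimes\K$ is $f\otimes\one$ plus a vector orthogonal to $H\otimes\one$; we call $f$ the \emph{$\one$-component} of $F$. A \emph{word space} is a finite-dimensional pointed space with a distinguished linear basis containing $\one$. The elements of this basis are called \emph{words}. A tensor product of word spaces is a word space, whose words are the products of words. We usually omit tensor factors equal to $\one$.

\begin{definition}
Let $U$ be an exponential subspace. A \emph{realization} of a word space $\K$ over $U$ is a linear map $J\colon U\otimes\K\to H$ such that $J(f\otimes\psi)=fe_{\lambda(\psi)}$ for all $f\in U$ and all words $\psi$, where $\lambda(\psi)\in\br^d$ and $\lambda(\one)=0$. It has \emph{distortion} at most $\gamma\ge1$ if
\[
\gamma^{-1}\|F\|^2\le\|JF\|^2\le\gamma\|F\|^2,\qquad F\in U\otimes\K .
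\]
\end{definition}

Since $\|P_Wx\|^2=\|x\|^2-\operatorname{dist}(x,W)^2$, we then have, for every subspace $W\subset U\otimes\K$,
\begin{equation}\label{eqdist}
\big|\,\|P_{JW}f\|^2-\|P_W(f\otimes\one)\|^2\big|\le(\gamma-1)\|f\|^2,\qquad f\in U.
\end{equation}
Realizations can be composed. Indeed, the range of $J$ is an exponential subspace. If $J'$ realizes $\K'$ over it, then $J'(J\otimes I)$ realizes $\K\otimes\K'$ over $U$, and the bounds for the distortions multiply.

For $a\in\bc^m$ let $\K(a)$ have the orthonormal basis $\one,y_1,\dots,y_m$ and the words
\[
\one,\qquad r_j=a_j\one+y_j\quad(1\le j\le m).
\]
Its \emph{mass} is $\sum|a_j|^2$, and its \emph{mesh} is $\max|a_j|$.

\begin{definition}
The measure $\mu$ is \emph{branching} if, for every exponential subspace $U$ and all $A,\eta>0$, some $\K(a)$ of mass $A$ and mesh at most $\eta$ has a realization over $U$ of distortion at most $1+\eta$.
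\end{definition}

\begin{remark}\label{remprod}
If $\mu$ is branching, then $\dim H=\infty$, because $m\ge A/\eta^2$. By composition we may realize over $U$ a finite product of spaces $\K(a)$ of prescribed masses, with all meshes at most $\eta$ and total distortion at most $1+\eta$. The factors are chosen one after another with summable errors, so their number need not be known in advance.
\end{remark}

\begin{lemma}\label{lemcrit}
Suppose that for every small $\eta>0$ there is $\delta>0$ with the following property. For every exponential subspace $U$ and every $\gamma>1$, there is a word space, with words $\one,\psi_1,\dots,\psi_m$, such that
\begin{enumerate}
\item the Gram matrix of $\psi_1,\dots,\psi_m$ is within $\eta$ of $I$ in operator norm;
\item $\delta\le\sum_j|\ip{\psi_j}\one|^2\le\eta$;
\item the word space has a realization over $U$ of distortion at most $\gamma$.
\end{enumerate}
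Then $\mu$ is branching.
\end{lemma}

\begin{proof}
Fix $A$ and $U$. Compose such realizations, with total distortion at most $1+\eta$, until the sums in (2) first add up to at least $A$. This takes finitely many steps. In the product keep only $\one$ and the words $\psi_j$ of the individual factors, and put $a_j=\ip{\psi_j}\one$. The vectors $\psi_j-a_j\one$ from different factors are orthogonal. Within one factor their Gram matrix is within $2\eta$ of $I$. We have therefore realized $\K(a)$ with distortion $1+O(\eta)$. Its mesh is at most $\sqrt\eta$ and its mass lies in $[A,A+\eta]$. Rescaling $a$ to have mass $A$ changes the distortion by a factor $1+O_A(\eta)$.
\end{proof}

In Sections \ref{SPos}--\ref{SBasis} we assume that $\mu$ is branching.

\section{A class of positive operators}\label{SPos}

Let $\K$ be a pointed space and $W\subset H\otimes\K$ a finite-dimensional subspace. The \emph{shadow} of $W$ is the positive operator $C_W$ on $H$ given by
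\[
\ip{C_Wf}f=\|P_W(f\otimes\one)\|^2 .
\]
Suppose $x_1,\dots,x_n$ is a basis of $W$ with Gram matrix $G$, and $X\colon\bc^n\to H$ sends $c$ to the $\one$-component of $\sum c_ix_i$. Then
\begin{equation}\label{eqshadow}
C_W=XG^{-1}X^* .
\end{equation}
In particular $C_W$ depends continuously on $(X,G)$.

We use one fixed pointed space $\mathcal T$. It has an orthonormal basis $y_D$ indexed by the finite sets $D\subset\bn$, and $\one=y_\emptyset$. Put $\psi_D=\sum_{D'\subset D}y_{D'}$. In tensor notation $\psi_D=\bigotimes_{l\in D}(\one+y_{\{l\}})$, and
\[
\ip{\psi_D}{\psi_{D'}}=2^{\#(D\cap D')} .
\]

\begin{definition}
Let $\Sh$ be the norm closure of the set of shadows of subspaces of $H\otimes\mathcal T$ spanned by finitely many vectors $e_t\otimes\psi_D$.
\end{definition}

\begin{lemma}\label{lemreal}
Let $C\in\Sh$, let $V$ be an exponential subspace, and let $\eta>0$. There is an exponential subspace $W_0$ such that
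$\big|\|P_{W_0}f\|^2-\ip{Cf}f\big|\le\eta\|f\|^2$ for all $f\in V$.
\end{lemma}

\begin{proof}
We may assume $C=C_W$, where $W=\spn\{e_{t_i}\otimes\psi_{D_i}\}$ and $D_i\subset\{1,\dots,n\}$. Let $U$ be spanned by $V$ and the $e_{t_i}$. Let $J$ realize over $U$ a product of $n$ spaces $\K(a)$ of mass $1$, with distortion close to $1$. In the $l$-th factor, identify the unit vector $\sum_j\bar a_jy_j$ with $y_{\{l\}}$. The span of the words $r_j$ of that factor is
\[
Y_l=\bc(\one+y_{\{l\}})\oplus\{\one,y_{\{l\}}\}^\perp .
\]
Put $W'=\sum_ie_{t_i}\otimes\bigotimes_{l\in D_i}Y_l$. Then $W\subset W'$, and the orthogonal projection onto $U\otimes\bigotimes_l\spn\{\one,y_{\{l\}}\}$ maps $W'$ onto $W$. So $W'\ominus W$ is orthogonal to $H\otimes\one$, and $C_{W'}=C_W$. The space $W_0=JW'$ is an exponential subspace, and \eqref{eqdist} applies.
\end{proof}

The next lemma allows us to magnify very small shadows.

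\begin{lemma}\label{lemcopies}
If $C_k\in\Sh$, $s_k>0$, and $s_kC_k\to T$ in norm, then $T(I+T)^{-1}\in\Sh$.
\end{lemma}

\begin{proof}
By continuity it is enough to treat $T=sC_W$, where $W$ is spanned by finitely many $e_t\otimes\psi_D$. Tensor $W$ with $\psi_{D_0}$, where $D_0$ consists of $r\ge1$ unused indices. The new shadow is $\beta C_W$, with $\beta=2^{-r}$. Let $X$ correspond to an orthonormal basis of the new space, so that $XX^*=\beta C_W$.

Now take $N$ copies of this space on disjoint sets of indices. The joint Gram matrix has diagonal blocks $I$ and off-diagonal blocks $X^*X$. It is invertible, since $\|X^*X\|<1$. By \eqref{eqshadow} the shadow of the sum of the copies is
\[
NX\big(I+(N-1)X^*X\big)^{-1}X^*=N\beta C_W\big(I+(N-1)\beta C_W\big)^{-1}.
\]
Let $r,N\to\infty$ with $N\beta\to s$.
\end{proof}

The Fock space over $\br^q$ is spanned by linearly independent vectors $\mathcal E(\tau)$, $\tau\in\br^q$, with $\ip{\mathcal E(\tau)}{\mathcal E(\tau')}=e^{\tau\cdot\tau'}$. We point it by $\one=\mathcal E(0)$.

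\begin{lemma}\label{lemfock}
Let $\tau_1,\dots,\tau_n\in(0,\infty)^q$. If the vectors $e_{t_i}\otimes\mathcal E(\tau_i)$ are linearly independent, then the shadow of their span belongs to $\Sh$.
\end{lemma}

\begin{proof}
Take $q$ disjoint blocks of $L$ indices each. Say that a subset $D$ of their union has type $\tau$ if it meets the $j$-th block in exactly $k_j=\lfloor\tau(j)\sqrt L\rfloor$ points, for each $j$. Let $\sigma(\tau)$ be the average of the $\psi_D$ of type $\tau$. Then $\ip{\sigma(\tau)}\one=1$. Counting the common subsets of two random sets gives
\[
\ip{\sigma(\tau)}{\sigma(\tau')}=\prod_{j=1}^q\sum_{r=0}^L\binom{k_j}r\binom{k_j'}r\binom Lr^{-1}\longrightarrow e^{\tau\cdot\tau'}\qquad(L\to\infty).
\]
The convergence is dominated, because the $r$-th term is at most $(k_jk_j'/L)^r/r!$.

Let $W_L$ be spanned by all $e_{t_i}\otimes\psi_D$ with $D$ of type $\tau_i$. Permutations within the blocks preserve $W_L$ and fix $f\otimes\one$. Hence they fix $P_{W_L}(f\otimes\one)$, and this vector lies in $\spn\{e_{t_i}\otimes\sigma(\tau_i)\}$. So $C_{W_L}$ is also the shadow of the latter span. Let $L\to\infty$ in \eqref{eqshadow}.
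\end{proof}

\begin{proposition}\label{propall}
Let $\K$ be a pointed space with a conjugation that fixes $\one$. For all $t_1,\dots,t_n\in\br^d$ and all real vectors $\varphi_1,\dots,\varphi_n\in\K$, the shadow of $\spn\{e_{t_i}\otimes\varphi_i\}$ belongs to $\Sh$.
\end{proposition}

\begin{proof}
We may assume that the vectors $e_{t_i}\otimes\varphi_i$ are independent. Write $\varphi_i=\rho_i\one+n_i$ with $\rho_i\in\br$ and $n_i\perp\one$, and identify the real span of the $n_i$ with a subspace of $\br^q$, $q\ge1$. The Gram determinant of $e_{t_1},\dots,e_{t_n}$ is real analytic in the $t_i$. It is not identically zero, since $\dim H=\infty$. By \eqref{eqshadow} we may therefore perturb the data so that the $e_{t_i}$ are independent and all $n_i\ne0$. After rescaling $\varphi_i$ we may also write $\rho_i=e^{-s_i}-1$ with $s_i\in\br$.

For small $\delta>0$ define points of $\br^{q+1}$ by
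\[
\tau_0=(1,\dots,1,\delta^{-2}),\qquad\kappa_0=0,\qquad\kappa_i=(\delta n_i,\delta^2s_i),\qquad\tau_i=\tau_0+\kappa_i .
\]
The $\tau_i$ have positive coordinates. Put $m=e^{-|\tau_0|^2/2}$ and $u_i=me^{-\tau_0\cdot\kappa_i}\mathcal E(\tau_i)$ for $0\le i\le n$. Then
\[
\ip{u_i}{u_j}=e^{\kappa_i\cdot\kappa_j},\qquad\ip{u_i}\one=me^{-\tau_0\cdot\kappa_i}.
\]
For $i\ge1$ the vector $w_i=(u_i-u_0)/\delta$ is orthogonal to the unit vector $u_0$. As $\delta\to0$ we have $\tau_0\cdot\kappa_i\to s_i$, and hence
\begin{equation}\label{eqlim}
\ip{w_i}{w_j}\to n_i\cdot n_j,\qquad(\delta/m)\ip{w_i}\one\to\rho_i .
\end{equation}

Let $C_\delta$ be the shadow of the span of the $2n$ independent vectors $e_{t_i}\otimes u_0$ and $e_{t_i}\otimes u_i$. By Lemma \ref{lemfock}, $C_\delta\in\Sh$. This span is the orthogonal sum of $\spn\{e_{t_i}\otimes u_0\}$, whose shadow has norm at most $m^2$, and $\spn\{e_{t_i}\otimes w_i\}$. From \eqref{eqshadow} and \eqref{eqlim} we get
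\[
(\delta/m)^2C_\delta\to T=XG^{-1}X^*,
\]
where $Xc=\sum c_i\rho_ie_{t_i}$ and $G$ is the invertible Gram matrix of the $e_{t_i}\otimes n_i$. By Lemma \ref{lemcopies}, $\Sh$ contains $T(I+T)^{-1}=X(G+X^*X)^{-1}X^*$. This is the required shadow, since $G+X^*X$ is the Gram matrix of the $e_{t_i}\otimes\varphi_i$.
\end{proof}

\section{A Liouville theorem}\label{SLiou}

In this section and the next we assume also that $\mu$ is not skew. A translation of $\mu$ only multiplies each $e_t$ by a constant of modulus one. So if $\mu$ is symmetric we may, and do, assume that its center is $0$.

For $f\in H$ and $z\in\bc^d$ put
\[
\hat f(z)=\int f(x)e^{-2\pi iz\cdot x}\,d\mu(x),\qquad f^\sharp(z)=\overline{\hat f(\bar z)} .
\]
Both functions are entire. Let $M(z)$ be the norm in $H$ of $x\mapsto e^{-2\pi iz\cdot x}$, and let $k_z(x)=\overline{e^{-2\pi iz\cdot x}}/M(z)$. Then
\[
\|k_z\|=1,\qquad\hat k_z(z)=M(z),\qquad|\hat f(z)|\le M(z)\|f\|,\qquad M(\bar z)=M(-z).
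\]
We need one more unit vector $k_\infty$. If some $\mu^b$ has an unbounded density $h$ with respect to $\mu$, choose $k_\infty$ with
\begin{equation}\label{eqkinf}
\int|k_\infty(x)|^2h(b-x)\,d\mu(x)=\infty .
\end{equation}
This is possible because $\mu^b$ and $\mu$ have the same null sets. Otherwise let $k_\infty=1$.

Let $\varpi$ be a probability measure on $\bc^d\cup\{\infty\}$ which has an atom at $\infty$ and whose density on $\bc^d$ is a positive multiple of $(1+|z|)^{-2d-1}$. An entire function $F$ that is $\varpi$-integrable on $\bc^d$ is constant. Indeed $|\nabla F(w)|\le Cr^{-2d-1}\int_{|z-w|<r}|F|$, and the right side tends to $0$ as $r\to\infty$ by dominated convergence.

\begin{lemma}\label{lemliou}
Let $\rho\colon\bq^d\to\bc$, and let $z\mapsto n_z$ belong to $L^2(\varpi;H)$.
\begin{enumerate}
\item If $\rho\,\hat k_z=\hat n_z$ on $\bq^d$ for $\varpi$-a.e.\ $z$, then $\rho$ is constant.
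\item If $\rho\,k_z^\sharp=\hat n_z$ on $\bq^d$ for $\varpi$-a.e.\ $z$, then $\rho$ is constant, and $\rho=0$ unless $\mu$ is symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call $z$ good if the identity holds for it. For good $z,z'$ we have $\hat n_z\hat k_{z'}=\hat n_{z'}\hat k_z$ on $\bq^d$, hence on $\bc^d$. The $\hat k_z$ with $z$ good have no common zero, since $\hat k_z(w)\ne0$ for $z$ near $w$. So the quotients $\hat n_z/\hat k_z$ define an entire extension of $\rho$. Evaluating at $z$ gives $|\rho(z)|\le\|n_z\|$ almost everywhere. Thus $\rho$ is $\varpi$-integrable, and therefore constant.

(2) In the same way $\rho$ extends to an entire function. Evaluating at $w=\bar z$ gives
\begin{equation}\label{eqrho}
|\rho(w)|\le\|n_{\bar w}\|\,M(w)/M(-w)\quad\text{for a.e. }w .
\end{equation}
So $\rho(w)\rho(-w)$ is $\varpi$-integrable, and hence constant. Suppose $\rho\not\equiv0$. Then the constant is not $0$, and $\rho$ has no zeros. We have $M(w)/M(-w)\le e^{C|\operatorname{Im}w|}$, so \eqref{eqrho} and the mean value inequality on unit balls give
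\[
|\rho(w)|\le C'(1+|w|)^{2d+1}e^{C|\operatorname{Im}w|}.
\]
A zero-free entire function of exponential type is the exponential of an affine function. The bound on $\br^d$ then shows that $\rho(w)=ce^{-2\pi ib\cdot w}$ with $b\in\br^d$ and $c\ne0$.

The hypothesis now says that $n_z\mu$ is $c$ times the image of $\bar k_z\mu$ under $x\mapsto b-x$. For finite $z$ the function $k_z$ has no zeros, so $\mu^b\ll\mu$. If $\mu$ is symmetric, this forces $b=0$, and $\rho=c$. If it is not, the density $h$ of $\mu^b$ is unbounded, because $\mu$ is not skew. But then $\|n_\infty\|^2$ is $|c|^2$ times the integral in \eqref{eqkinf}, a contradiction.
\end{proof}

\begin{proposition}\label{propsel}
Let $V$ be an exponential subspace, let $g\perp V$ be a finite combination of exponentials with $\|g\|=1$, and let $\eta>0$. There is an exponential subspace $W_0$ such that
\[
\|P_{W_0}g\|^2\ge\tfrac34,\qquad\|P_{W_0}v\|\le2\eta\|v\|\quad(v\in V).
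\]
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_r$ be an orthonormal basis of $V$. Choose $\zeta_j\in\bc^{2r}$ such that $\zeta_1,\bar\zeta_1,\dots,\zeta_r,\bar\zeta_r$ is an orthonormal basis. Let $\K=\bc\one\oplus(L^2(\varpi)\otimes\bc^{2r})$, with its natural conjugation. Regard $k\colon z\mapsto k_z$ as a unit vector of $H\otimes L^2(\varpi)$, and put
\[
h_j=v_j\otimes\one+\eta\,k\otimes\zeta_j\in H\otimes\K .
\]
Let $W_\infty$ be the closed span of those vectors $e_t\otimes\varphi$, with $t\in\bq^d$ and $\varphi$ real, which are orthogonal to all the $h_j$. If $v=\sum c_jv_j$, then $v\otimes\one$ is at distance $\eta\|v\|$ from $\sum c_jh_j\in W_\infty^\perp$. Hence
\begin{equation}\label{eqleak}
\|P_{W_\infty}(v\otimes\one)\|\le\eta\|v\|,\qquad v\in V.
\end{equation}

We claim that $g\otimes\one\in W_\infty$. For $F\in H\otimes\K$ define $F[t]\in\K$ by $\ip{F[t]}\varphi=\ip F{e_t\otimes\varphi}$. Let $F\perp W_\infty$ and $t\in\bq^d$. The real vectors orthogonal to all the $h_j[t]$ span the orthogonal complement of $\{h_j[t],\overline{h_j[t]}:j\le r\}$. Therefore
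\[
F[t]=\sum_j\big(\rho_j(t)h_j[t]+\rho_j'(t)\overline{h_j[t]}\big)
\]
for some numbers $\rho_j(t),\rho_j'(t)$. The components of this identity along $\zeta_j$ and $\bar\zeta_j$ are the hypotheses of Lemma \ref{lemliou}(1) for $\rho_j$ and of Lemma \ref{lemliou}(2) for $\rho_j'$. So these functions are constants. The $\one$-component $f$ of $F$ satisfies
\[
\hat f=\sum_j(\rho_j\hat v_j+\rho_j'v_j^\sharp).
\]
If $\mu$ is not symmetric, then $\rho_j'=0$. If it is symmetric, then $v^\sharp$ is the transform of $v^*(x)=\overline{v(-x)}$, and $v^*\in V$ because $e_t^*=e_t$. In both cases $f\in V$. Thus $F\perp g\otimes\one$, which proves the claim.

Choose finitely many of the vectors $e_t\otimes\varphi$ whose span $W$ has $\|P_W(g\otimes\one)\|^2>7/8$. The bound \eqref{eqleak} holds for $W$ as well. Now apply Proposition \ref{propall} and Lemma \ref{lemreal}, the latter on an exponential subspace containing $V$ and $g$.
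\end{proof}

\section{Bases for a branching measure}\label{SBasis}

\subsection{One block}
The exponentials which span $W_0$ may be almost linearly dependent. We replace them by a larger family inside $W_0\otimes\K$. Any such family remains almost orthogonal to $V$.

\begin{proposition}\label{propblock}
Let $V$ and $g$ be as in Proposition \ref{propsel}, let $\Delta$ be as in Definition \ref{defnear}, and let $0<\delta\le1/10$ and $\eta_0>0$. There are exponentials $x_1,\dots,x_m$, with span $W$, such that:
\begin{enumerate}
\item $\|P_Wv\|\le\eta_0\|v\|$ for $v\in V$;
\item $\|P_Wg\|^2\ge\delta/4$;
\item $|\ip F{F'}|\le5\delta\|F\|\|F'\|$ whenever $F\in\spn\{x_i:i\le p\}$ and $F'\in\spn\{x_i:i>p\}$;
\item $(1-\delta)\|c\|^2\le\|\sum c_ix_i\|^2\le(1+2\delta)\Delta(N)\|c\|^2$ if $c$ has at most $N$ non-zero entries.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $W_0=\spn\{e_t:t\in E\}$ from Proposition \ref{propsel}, with $\|P_{W_0}v\|\le\eta_0\|v\|/2$ on $V$. Write
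\[
w=P_{W_0}g/\|P_{W_0}g\|=\sum_{t\in E}b_te_t,\qquad A=1+\delta,\qquad\beta=\delta/\#E .
\]
Fix $n\ge1$ with $\beta A^n\ge\|b\|^2$. A small number $\eta\le1/2$ will be chosen last.

\emph{The tree.} Start with a root at height $n$. To each vertex of positive height attach a new factor $\K(a)$ of mass $A$. Give the vertex one child for each word $r_j$, and assign to that edge the word $r_j$ and the weight $a_j$. The vertices of height $0$ are the leaves. To each leaf $\ell$ and each $t\in E$ attach a further factor of mass $\beta$, with words $r_{\ell tj}$ and weights $a_{\ell tj}$. Let $\K$ be the product of all these factors. By Remark \ref{remprod} we can choose them with mesh at most $\eta$, and so that $\K$ has a realization $J$ of distortion at most $1+\eta$ over an exponential subspace containing $V$, $W_0$ and $g$. Put
\[
\tilde x_{\ell tj}=e_t\otimes(\text{the words on the path from the root to }\ell)\otimes r_{\ell tj}.
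\]
Our exponentials are the $J\tilde x_{\ell tj}$. We order them so that the indices below any one vertex are consecutive. Since $\tilde x_{\ell tj}\in W_0\otimes\K$, assertion (1) follows from \eqref{eqdist} when $\eta$ is small.

\emph{The norm.} Let $c=(c_{\ell tj})$, and let $c_\ell$ be the part of $c$ at the leaf $\ell$. Define
\begin{align*}
s_\ell&=\sum_{t,j}c_{\ell tj}a_{\ell tj}e_t,&Q_\ell&=\|s_\ell\|^2+\|c_\ell\|^2,\\
s_\nu&=\sum_ja_js_j,&Q_\nu&=\|s_\nu\|^2+\sum_jQ_j,
\end{align*}
where in the second line $j$ runs over the children of the vertex $\nu$. At the root we obtain the quadratic form
\[
Q(c)=\|c\|^2+\sum_\nu\|s_\nu\|^2,
\]
the sum being over all vertices.

Let $F_\nu$ be the part of $\sum c_{\ell tj}\tilde x_{\ell tj}$ below $\nu$, with the words on the path from the root to $\nu$ removed. Its $\one$-component is $s_\nu$. At a leaf $\|F_\ell\|^2=Q_\ell$. At any other vertex $F_\nu=\sum_jF_j\otimes r_j$. Different children use different tensor factors, so
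\[
\|F_\nu\|^2=\|s_\nu\|^2+\sum_j\|s_j\|^2+\sum_j(1+|a_j|^2)\|F_j-s_j\otimes\one\|^2 .
\]
By induction $Q(c)\le\|F_{\rm root}\|^2\le(1+\eta^2)^nQ(c)$. Consequently
\begin{equation}\label{eqQ}
\Big\|\sum c_ix_i\Big\|^2=(1+o(1))\,Q(c)\quad\text{as }\eta\to0,\text{ uniformly in }c .
\end{equation}

\emph{Proof of (2).} Let $p_\nu$ be the product of the weights from the root to $\nu$. The sum of $|p_\nu|^2$ over the vertices of height $h$ is $A^{n-h}$. Take $c_{\ell tj}=b_t\bar p_\ell\bar a_{\ell tj}$. Then $s_\nu=\beta A^h\bar p_\nu w$ at height $h$, and
\[
Q(c)=\beta A^n\|b\|^2+\beta^2\sum_{h=0}^nA^{n+h}\le\beta^2A^{2n}(2+1/\delta)\le\frac2\delta\|s_{\rm root}\|^2 .
\]
Hence $|\ip{F_{\rm root}}{g\otimes\one}|^2=\|s_{\rm root}\|^2\|P_{W_0}g\|^2\ge\frac38\delta\,Q(c)$. For small $\eta$, (2) follows from \eqref{eqdist}.

\emph{Proof of (3).} We first show that $\|s_\nu\|^2\le(\delta/A)Q_\nu$ at every vertex. At a leaf this is the Cauchy--Schwarz inequality $\|s_\ell\|^2\le\delta\|c_\ell\|^2$. If it holds for the children of $\nu$, then for any set $Z$ of these children
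\begin{equation}\label{eqchild}
\Big\|\sum_{j\in Z}a_js_j\Big\|^2\le A\sum_{j\in Z}\|s_j\|^2\le\delta\sum_{j\in Z}Q_j .
\end{equation}
Taking all the children gives the assertion for $\nu$.

Let $\nu_0,\dots,\nu_n$ be a path from a leaf to the root. Put $R_0=\|c_{\nu_0}\|^2$. For $h\ge1$ let $R_h$ be the sum of the $Q_j$ over the children of $\nu_h$ other than $\nu_{h-1}$. Then $\sum R_h\le Q(c)$, and \eqref{eqchild} gives
\[
\|s_{\nu_0}\|\le(\delta R_0)^{1/2},\qquad\|s_{\nu_h}\|\le\tfrac12\|s_{\nu_{h-1}}\|+(\delta R_h)^{1/2}.
\]
By the triangle inequality in $\ell^2$,
\begin{equation}\label{eqpath}
\sum_h\|s_{\nu_h}\|^2\le4\delta\,Q(c).
\end{equation}
Now let $c$ be supported on $i\le p$ and $c'$ on $i>p$, and take the path from the leaf that carries the index $p$. At a vertex off this path, $s_\nu(c)=0$ or $s_\nu(c')=0$. So the sesquilinear form of $Q$ satisfies
\[
|Q(c,c')|=\Big|\sum_h\ip{s_{\nu_h}(c)}{s_{\nu_h}(c')}\Big|\le4\delta\,Q(c)^{1/2}Q(c')^{1/2}
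\]
by \eqref{eqpath}. Together with \eqref{eqQ} this gives (3) for small $\eta$.

\emph{Proof of (4).} If $c$ has at most $N$ non-zero entries, then $\|s_\ell\|^2\le\min(\delta,N\eta^2)\|c_\ell\|^2$. The sum of $\|s_\nu\|^2$ over a level grows by a factor at most $A$ from one level to the next. With $L=\sum_{h=0}^nA^h$ we obtain
\[
\|c\|^2\le Q(c)\le\big(1+L\min(\delta,N\eta^2)\big)\|c\|^2 .
\]
Choose $N_0$ with $\Delta(N_0)\ge1+L\delta$, and require $LN_0\eta^2\le\delta$. Then $Q(c)\le(1+\delta)\Delta(N)\|c\|^2$ for every $N$. Now (4) follows from \eqref{eqQ}.
\end{proof}

\subsection{From blocks to a basis}

\begin{theorem}\label{thmain}
A branching measure which is not skew is nearly spectral.
\end{theorem}

\begin{proof}
Let $\delta_0$ be small, and put $\delta_k=\delta_0/k$ and $\eta_k=\delta_04^{-k}$. Since $\sum\delta_k=\infty$, we can choose $t(k)\in\bq^d$ such that $\sum_{k:\,t(k)=t}\delta_k=\infty$ for every $t\in\bq^d$.

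Start with $V_0=\{0\}$. Given $V_{k-1}$, let $g_k$ be the normalization of $(I-P_{V_{k-1}})e_{t(k)}$. If that vector is zero, use any exponential outside $V_{k-1}$ in place of $e_{t(k)}$. Apply Proposition \ref{propblock} to $V_{k-1}$, $g_k$, $\delta_k$ and $\eta_k$. Let $W_k$ be the span of the resulting block, and put $V_k=V_{k-1}+W_k$. We list the blocks one after another.

By (2),
\[
\operatorname{dist}(e_{t(k)},V_k)^2\le(1-\delta_k/4)\operatorname{dist}(e_{t(k)},V_{k-1})^2 .
\]
So the closed span of the list contains $e_t$ for all $t\in\bq^d$, and it equals $H$.

By (1), $|\ip{F_j}{F_k}|\le\eta_k\|F_j\|\|F_k\|$ for $F_j\in W_j$, $F_k\in W_k$ and $j<k$. Since $(k-1)\eta_k+\sum_{l>k}\eta_l\le\delta_0$, finite sums satisfy
\begin{equation}\label{eqblocks}
(1-\delta_0)\sum\|F_k\|^2\le\Big\|\sum F_k\Big\|^2\le(1+\delta_0)\sum\|F_k\|^2 .
\end{equation}
With (4), this proves Definition \ref{defnear}(2).

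Finally, cut the list after an element of the $k$-th block. Let $F=F_-+F_k$ be a combination of the elements before the cut, and $F'=F_k'+F_+$ a finite combination of those after it. Here $F_-\in V_{k-1}$, $F_k,F_k'\in W_k$, and $F_+$ comes from later blocks. By \eqref{eqblocks}, (1) and (3),
\[
|\ip F{F'}|\le|\ip{F_k}{F_k'}|+|\ip{F_-}{F_k'}|+|\ip F{F_+}|\le\gamma_k\|F\|\|F'\|,
\]
where $\gamma_k=20(\delta_k+\eta_k)$. Hence $\|F\|\le(1-\gamma_k^2)^{-1/2}\|F+F'\|$. The list is therefore a Schauder basis. It satisfies Definition \ref{defnear}(1), since $\gamma_k\le25\delta_0$ and $\gamma_k\to0$.
\end{proof}

\section{Iterated function systems}\label{SIFS}

In the integer case, branching follows from a single weak limit.

\begin{theorem}\label{thweak}
Suppose that some sequence of exponentials converges weakly in $L^2(\mu)$ to a constant $c$ with $0<|c|<1$. Then $L^2(\mu)$ has a Schauder basis of exponentials. If $\mu$ is not skew, it is nearly spectral.
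\end{theorem}

\begin{proof}
The weak closure of the set of exponentials is closed under products, because multiplication by a bounded function is weakly continuous. So it contains $c^r$ for all $r\ge1$. Given $\eta$, choose $r$ with $\delta=|c|^{2r}\le\eta$. Take a word space with words $\one,\psi$, where $\|\psi\|=1$ and $\ip\psi\one=c^r$. If $e_\lambda\to c^r$ weakly, then
\[
\|f_0+f_1e_\lambda\|^2\to\|f_0\otimes\one+f_1\otimes\psi\|^2 .
\]
The limit is a positive definite form on the finite-dimensional space $U\oplus U$, so the distortion tends to $1$. By Lemma \ref{lemcrit}, $\mu$ is branching. If $\mu$ is not skew, Theorem \ref{thmain} applies.

If $\mu$ is skew, then $(\mu+\mu^b)/2$ is symmetric, and it defines the same space $L^2$ with an equivalent norm. It satisfies the hypothesis, and its bases are bases of $L^2(\mu)$.
\end{proof}

Let $R$ be a $d\times d$ integer matrix whose eigenvalues have modulus greater than $1$. Let $B\subset\bz^d$ be finite, and let $(p_b)_{b\in B}$ be positive probabilities. The measure of the IFS $\tau_b(x)=R^{-1}(x+b)$ is the compactly supported probability measure with $\mu=\sum_bp_b\,\mu\circ\tau_b^{-1}$. It is the image of the Bernoulli measure on $B^\bn$ under $\pi(\omega)=\sum_{j\ge1}R^{-j}\omega_j$.

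\begin{theorem}\label{thifs}
Suppose this measure $\mu$ is not absolutely continuous with respect to Lebesgue measure on the affine hull of its support. Then $L^2(\mu)$ has a Schauder basis of exponentials. If $\mu$ is not skew, it is nearly spectral.
\end{theorem}

\begin{proof}
Translating $B$ translates $\mu$, so we may assume $0\in B$. Let $\sigma$ be the shift on $B^\bn$. For $n\in\bz^d$ we have $e_{(R^t)^kn}\circ\pi=e_n\circ\pi\circ\sigma^k$. The shift is mixing, so $e_{(R^t)^kn}\to\hat\mu(n)$ weakly. By Theorem \ref{thweak} it is enough to find $n$ with $0<|\hat\mu(n)|<1$.

Suppose there is none. Since $0\in X=\supp\mu$, the equality $|\hat\mu(n)|=1$ forces $e_n=1$ on $X$. So $\hat\mu|_{\bz^d}$ is the indicator of a subgroup, and $\mu$ projects to the Haar measure of a closed subgroup of $\bt^d$. The preimage of that subgroup is a locally finite union of translates of a linear subspace $L$, and $\mu$ is absolutely continuous with respect to Hausdorff measure of dimension $\dim L$. The sets $R^{-k}X\subset X$ shrink to $0$, so they lie in $L$ for large $k$. Thus $\dim\spn X\le\dim L$. Since $\mu$ is carried by $\spn X$, the dimensions are equal and $\mu$ is absolutely continuous on $\spn X$. This contradicts the hypothesis.
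\end{proof}

\begin{corollary}\label{corinv}
Let $\mu$ be an invariant, weakly mixing probability measure for $x\mapsto Rx\bmod\bz^d$ on $[0,1)^d$, where $R$ is any integer matrix. Then $L^2(\mu)$ has a Schauder basis of exponentials.
\end{corollary}

\begin{proof}
For each $n\in\bz^d$, weak mixing gives a subsequence of $e_{(R^t)^kn}$ that converges weakly to $\hat\mu(n)$. If $0<|\hat\mu(n)|<1$ for some $n$, use Theorem \ref{thweak}. Otherwise any two characters of $\bt^d$ are orthogonal or proportional in $L^2(\mu)$, and a subset of them is an ONB.
\end{proof}

\begin{example}
Let $N\ge2$, and let $W$ be a strictly positive H\"older weight on $\bt$ whose Ruelle operator $R_Wf(x)=\sum_{Ny=x}W(y)f(y)$ fixes $1$. The measure $\nu$ with $\nu\circ R_W=\nu$ is mixing \cite{Wal75}, so Corollary \ref{corinv} applies. The weight may also have zeros. For the Riesz product $\nu=\prod_{k\ge1}(1+\cos(4\pi3^kx))$ considered in \cite{DuJo06}, we have $\hat\nu(n+2\cdot3^k)=\hat\nu(n)/2$ for each integer $n$ and all large $k$. So $e_{2\cdot3^k}\to1/2$ weakly. This measure is symmetric, and hence nearly spectral.
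\end{example}

\begin{corollary}\label{corpisot}
If $\theta$ is a Pisot number, then $\mu_\theta$ is nearly spectral.
\end{corollary}

\begin{proof}
The measure $\mu_2$ is Lebesgue measure, so let $\theta\ne2$. We follow the computation of Erd\H os \cite{Erd39}. Put $m(u)=(1+e^{2\pi iu})/2$. The distance from $\theta^j$ to $\bz$ decays exponentially as $|j|\to\infty$. Splitting the product at $j=k/2$, we find for every real $t$
\[
\hat\mu_\theta(\theta^k+t)=\prod_{j\ge1}m(\theta^{k-j}+t\theta^{-j})\to c\,\hat\mu_\theta(t),\qquad c=\prod_{j\in\bz}m(\theta^j).
\]
So $e_{\theta^k}\to c$ weakly. The product for $c$ converges absolutely. No factor vanishes, because $\theta^j$ is an algebraic integer for $j\ge0$, and no power of $\theta$ equals $2$. Also $|m(\theta^{-1})|<1$. Since $\mu_\theta$ is symmetric, Theorem \ref{thweak} applies.
\end{proof}

\section{The case of a real scale}\label{SReal}

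In this section $\theta>2$ is not a Pisot number, $\mu=\mu_\theta$, and $X=\supp\mu$. By Salem's theorem \cite{Sal63}, $\hat\mu(\xi)\to0$ as $|\xi|\to\infty$, so Theorem \ref{thweak} does not apply. We verify Lemma \ref{lemcrit} with large families of frequencies.

Write $x\in X$ as $x^{(k)}+\theta^{-k}x_k$, where $x^{(k)}=\sum_{j\le k}\omega_j\theta^{-j}$ and $x_k\in X$. The two parts are independent, and $x_k$ has distribution $\mu$. The convex hull of $X$ is $[0,\ell]$, with $\ell=1/(\theta-1)<1$. Distinct values of $x^{(k)}$ differ by at least $\theta^{-k}$, and the longest gap of $X$ has length $(1-\ell)/\theta$. Below, $C_1,C_2,\dots$ and $c_0$ depend only on $\theta$.

\begin{lemma}\label{lemover}
Fix $\gamma\in\br$. For $\mu$-a.e.\ $x$ with $y=x+\gamma\in X$, the digits of $x$ and $y$ differ in only finitely many places.
\end{lemma}

\begin{proof}
Put $c_k=y_k-x_k\in[-\ell,\ell]$. Translation by $\gamma$ sends $x^{(k)}+\theta^{-k}u$ to $y^{(k)}+\theta^{-k}(u+c_k)$. This point is not in $X$ if $u+c_k\in(\ell,1)\cup(\ell-1,0)$. By the symmetry of $\mu$, a proportion at least $\mu((\ell-|c_k|,1-|c_k|))$ of the $k$-th cylinder of $x$ is thus translated out of $X$. By martingale convergence, this proportion tends to $0$ for almost every $x\in X\cap(X-\gamma)$.

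For $0<c\le\ell$ the interval $(\ell-c,1-c)$ starts in $[0,\ell)$ and is longer than every gap. So its measure is positive, and it is continuous in $c$. Hence $c_k\to0$. The difference of the $(k+1)$-st digits is the integer $\theta c_k-c_{k+1}$, which is therefore eventually $0$.
\end{proof}

Let $\Gamma=\bz[\theta,\theta^{-1}]$, regarded as a discrete additive group. Let $Y$ be the set of finite sums $\sum_{j\ge0}u_j\theta^j$, and $Z$ the set of finite sums $\sum_{j\ge1}u_j\theta^{-j}$, with $u_j\in\{0,\pm1\}$.

\begin{lemma}\label{lemarith}
There is a probability measure $m$ on the dual group of $\Gamma$ such that $b(\gamma)=\int\chi(\gamma)\,dm(\chi)$ is non-negative, and
\[
\sum_{j\ge0}\sup_{\chi\in\supp m}|\chi(\theta^j)-1|\le\tfrac12,\qquad C_1=\sup_{y\in Y}\sum_{z\in Z}b(y+z)<\infty .
\]
In particular $b\ge1/2$ on $Y$.
\end{lemma}

\begin{proof}
Suppose first that $\theta^{-1}\notin\bz[\theta]$. Let $m$ be the Haar measure of the annihilator of $\bz[\theta]$, so that $b$ is the indicator of $\bz[\theta]$. If $z=\sum_{j\le J}u_j\theta^{-j}\in\bz[\theta]$ with $u_J\ne0$, multiplication by $\theta^{J-1}$ gives $\theta^{-1}\in\bz[\theta]$. So only $z=0$ contributes, and $C_1=1$.

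Otherwise $\theta^{-1}$ is an algebraic integer. Let $\iota\colon\bq(\theta)\to\bc^r$ list the embeddings that send $\theta$ into the open unit disk. There is at least one, since the norm of $\theta^{-1}$ is a non-zero integer. Take a smooth probability density on a small ball about $0$ in $\bc^r$ with non-negative Fourier transform. Let $m$ be its image under $\xi\mapsto\exp(2\pi i\operatorname{Re}(\xi\cdot\iota(\,\cdot\,)))$. The first inequality holds if the ball is small enough. Also $b(\gamma)$ is a non-negative Schwartz function of $\iota(\gamma)$, and $\iota(Y)$ is bounded. So it is enough to show that $\#\{z\in Z:|\iota(z)|\le\rho\}$ grows at most polynomially in $\rho$.

If no conjugate of $\theta$ has modulus $1$, the remaining embeddings are bounded on $Z$. The elements of $Z$ are algebraic integers, and these form a lattice under the Minkowski embedding, so the count is polynomial. If some conjugate has modulus $1$, its inverse is a conjugate too. The minimal polynomial is then reciprocal, and one coordinate of $\iota$ sends $\theta$ to $\theta^{-1}$. For $z$ with last non-zero digit $u_J$ we get
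\[
|\iota(z)|\ge\Big|\sum_{j\le J}u_j\theta^j\Big|\ge(1-\ell)\theta^J .
\]
Thus $J=O(\log\rho)$, and the count is again polynomial.
\end{proof}

For a finite measure $\nu$ on $\br$ put $T_\nu f=\int\ip f{e_\xi}e_\xi\,d\nu(\xi)$. This is a compact positive operator on $H$. Define the open sets
\[
\mathcal B(n,\alpha)=\Big\{\xi\in\br:\sum_{j=0}^{n-1}|e^{2\pi i\xi\theta^j}-1|<\alpha\Big\}.
\]

\begin{lemma}\label{lembohr}
There is $c_0>0$ such that, for all $n\in\bn$ and $\alpha,\rho>0$, some finite measure $\nu$ carried by $\mathcal B(n,\alpha)\setminus[-\rho,\rho]$ satisfies $\|T_\nu\|\le1/2$ and $\ip{T_\nu1}1\ge2c_0$.
\end{lemma}

\begin{proof}
Choose $l\ge1$ with $\sum_{j\ge l}\sup_{\supp m}|\chi(\theta^j)-1|<\alpha/2$. Let $\Gamma'$ be generated by the $\theta^j$ with $-l\le j<n$; its dual is a torus. Push $m$ to this torus by $\chi\mapsto\chi(\theta^l\,\cdot\,)$. Convolve with a smooth probability density that has non-negative Fourier coefficients and is supported very near the identity. Evaluating the resulting smooth function at the character $e_\xi|_{\Gamma'}$ gives
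\[
p(\xi)=\sum_{\gamma\in\Gamma'}a_\gamma e^{2\pi i\gamma\xi}\ge0,\qquad\sum a_\gamma<\infty,\qquad0\le a_\gamma=a_{-\gamma}\le b(\theta^l\gamma).
\]
The function $p$ vanishes outside $\mathcal B(n,\alpha)$. Moreover $a_\gamma\ge1/4$ whenever $\gamma=y^{(l)}-x^{(l)}$ with $x,y\in X$.

Let $\Phi\ge0$ be the Fourier transform of $\phi(u)=\max(2-|u|,0)$, and put
\[
d\nu_k(\xi)=(2/\theta)^k\Phi(\theta^{-k}\xi)p(\xi)\,d\xi .
\]
Then $T_k=T_{\nu_k}$ has the non-negative symmetric kernel $2^k\sum_\gamma a_\gamma\phi(\theta^k(x-y+\gamma))$. Let $k\ge l$. The pairs $(x,y)$ whose digits agree in the places $l+1,\dots,k$ have measure $2^{l-k}$. For these pairs the term $\gamma=y^{(l)}-x^{(l)}$ contributes at least $2^k/4$. Hence
\begin{equation}\label{eqlow}
\ip{T_k1}1\ge2^l/4 .
\end{equation}

An interval of length $4\theta^{-k}$ has measure at most $6\cdot2^{-k}$. So the inequality $2|f(x)f(y)|\le|f(x)|^2+|f(y)|^2$ gives
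\[
\ip{T_kf}f\le12\int|f|^2D_k\,d\mu,\qquad D_k(x)=\sum\{a_\gamma:\operatorname{dist}(x+\gamma,X)\le2\theta^{-k}\}.
\]
Thus $L=\sup_k\|T_k\|<\infty$. The bounded functions $D_k$ decrease to $D(x)=\sum\{a_\gamma:x+\gamma\in X\}$. By Lemma \ref{lemover}, for almost every $x$ each $\gamma$ in this sum has $\theta^l\gamma=y+z$, where $z\in Z$ and $y$ is one of $2^l$ elements of $Y$. So $D\le C_12^l$ almost everywhere. It follows that
\[
\limsup_k\|T_k^{1/2}P\|^2\le12C_12^l
\]
for every orthogonal projection $P$ of finite rank.

Using this and the compactness of $T_k$, choose inductively large $k_1<k_2<\cdots$ and finite rank projections $0=P_0\le P_1\le\cdots$ with
\[
\|T_{k_i}^{1/2}P_{i-1}\|^2\le13C_12^l,\qquad\|T_{k_i}^{1/2}(I-P_i)\|\le1 .
\]
Then $\ip{T_{k_i}f}f\le3(13C_12^l+1)\|f\|^2+3L\|(P_i-P_{i-1})f\|^2$. So the average of the first $N\ge L$ operators $T_{k_i}$ has norm at most $C_22^l$. Divide the corresponding average of the $\nu_{k_i}$ by $2C_22^l$, and remove its part on $[-\rho,\rho]$. That part has arbitrarily small mass if $k_1$ is large, because $\theta>2$. By \eqref{eqlow} we may take $c_0=1/(32C_2)$.
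\end{proof}

We use two results of Marcus, Spielman and Srivastava \cite[Corollary 1.5 and Theorem 6.1]{MSS15}.
\begin{enumerate}
\item[(M1)] If finitely many vectors satisfy $\sum u_iu_i^*\le I$ and $\|u_i\|^2\le\delta$, then for each $r\in\bn$ they can be split into $r$ classes, each with $\|\sum u_iu_i^*\|\le(r^{-1/2}+\delta^{1/2})^2$. (The original statement has $\sum u_iu_i^*=I$; one reduces to it by adding short vectors.)
\item[(M2)] For each $\eta>0$ there is $r(\eta)$ such that the indices of any Hermitian matrix $G$ with zero diagonal can be split into $r(\eta)$ classes whose principal submatrices have norm at most $\eta\|G\|$.
\end{enumerate}

\begin{theorem}\label{thcantor}
For every real $\theta>2$ the Cantor measure $\mu_\theta$ is nearly spectral.
\end{theorem}

\begin{proof}
By Corollary \ref{corpisot} we may keep the assumption that $\theta$ is not Pisot. Since $\mu$ is symmetric, it is enough to verify Lemma \ref{lemcrit}. Fix $0<\eta<1/10$, and choose $\rho$ with $|\hat\mu(\xi)|^2\le\eta/2$ for $|\xi|>\rho$. The parameters $n$ and $\alpha$ are arbitrary for the moment.

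Approximate the measure of Lemma \ref{lembohr} by a finite sum $r^{-1}\sum_i\delta_{\xi_i}$, with $r\in\bn$, $\xi_i\in\mathcal B(n,\alpha)\setminus[-\rho,\rho]$, and repetitions allowed. As $\xi\mapsto e_\xi$ is norm continuous, we can do this so that
\[
r^{-1}\sum e_{\xi_i}e_{\xi_i}^*\le I,\qquad r^{-1}\sum|\hat\mu(\xi_i)|^2\ge c_0 .
\]
Apply (M1) with $\delta=1/r$. In each class the Gram matrix of the $e_{\xi_i}$ has norm at most $4$, and in some class $\sum|\hat\mu(\xi_i)|^2\ge c_0$. Apply (M2) to the Gram matrix of that class minus $I$. We obtain a subclass whose Gram matrix is within $\eta$ of $I$, and whose sum is at least $c_0/r(\eta/3)$. Delete elements until the sum is at most $\eta$. The remaining functions $\psi_j=e_{\xi_j}$, together with $\one=1$, satisfy (1) and (2) of Lemma \ref{lemcrit} with
\[
\delta=\min\{c_0/r(\eta/3),\eta/2\}.
\]
This number does not depend on $n$ or $\alpha$. Put $\xi_0=0$ and $\psi_0=1$. The Gram matrix of $\psi_0,\psi_1,\dots$ lies between $I/2$ and $2I$.

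It remains to check (3). Let $\{e_t:t\in E\}$ be a basis of $U$, and put $\lambda_j=\theta^n\xi_j$. Then
\[
e_{t+\lambda_j}(x)=e_t(x^{(n)})\,e_t(\theta^{-n}x_n)\,e_{\lambda_j}(x^{(n)})\,\psi_j(x_n),\qquad|e_{\lambda_j}(x^{(n)})-1|<\alpha .
\]
Integrating first in $x_n$, we get for each $t\in E$ and all coefficients $c_j$
\[
\Big\|\sum_jc_j\big(e_{t+\lambda_j}(x)-e_t(x^{(n)})\psi_j(x_n)\big)\Big\|\le\sqrt2\,(\alpha+2\pi|t|\theta^{-n})\|c\| .
\]
The Gram matrix of the functions $e_t(x^{(n)})\psi_j(x_n)$ is a tensor product. As $n\to\infty$, its first factor tends to the invertible Gram matrix of $\{e_t:t\in E\}$. So the distortion of $e_t\otimes\psi_j\mapsto e_{t+\lambda_j}$ tends to $1$ as $n\to\infty$ and $\alpha\to0$. Thus $\mu$ is branching, and Theorem \ref{thmain} applies.
\end{proof}

\section{Some limiting examples}\label{SEx}

The examples below show that three features of our results cannot be removed.

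\begin{example}
\emph{A skew measure is never nearly spectral.} So, among branching measures, the condition in Theorem \ref{thmain} is also necessary. Translate $\mu$ so that it is comparable with $\mu^0$. Let $(e_{\lambda_n})$ be a basis; after a modulation we may assume $\lambda_1=0$. The first coefficient functional is $L(f)=\int fu\,d\mu$, where $\int u\,d\mu=1$ and $\|u\|=\|S_1\|$. With $f^*(x)=\overline{f(-x)}$, the functional $f\mapsto\overline{L(f^*)}$ is bounded and agrees with $L$ on the basis. So $u\mu$ equals its conjugate reflection. In the total variation norm we obtain
\[
0<\|\mu-\mu^0\|\le2\|u-1\|=2(\|S_1\|^2-1)^{1/2},
\]
which keeps $\|S_1\|$ away from $1$.
\end{example}

\begin{example}
\emph{Non-integer frequencies are needed in Corollary \ref{corinv}.} Let $\mu$ be the measure on $[0,1)$ whose binary digits are independent with positive probabilities $p\ne1-p$. Suppose $\{e_\lambda:\lambda\in\Lambda\}$ is complete and minimal, with $\Lambda\subset\bz$. Let $u$ be the biorthogonal function belonging to $\lambda_0\in\Lambda$. Rotation by $2^{-n}$ takes $\mu$ to a comparable measure. So there is $u_n\in L^2(\mu)$ such that $\hat u_n$ equals $\hat u$ on $\lambda_0+2^n\bz$ and vanishes at the other integers. By completeness $u_n=u$ for all $n$. Hence $u\mu=e_{\lambda_0}dx$, which is impossible because $\mu$ is singular.
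\end{example}

\begin{example}
\emph{Some singular continuous measures have no Schauder basis of exponentials.} We mix two dimensions, as Lev \cite{Lev18} did for frames. Let $\mu'$ be the distribution of $\sum_{j\ge1}\omega_j4^{-2^j}$, so that $\mu'([0,r])\ge c/\log(1/r)$ for $r\le1/2$. Let $\mu''$ be a singular probability measure on $[2,3]$ with $|\widehat{\mu''}(\xi)|\le C|\xi|^{-\alpha}$ for some $\alpha>0$ \cite{Sal51}. Suppose that $(e_{\lambda_n})$ is a basis for $\mu=(\mu'+\mu'')/2$.

A normalized basis of a Hilbert space satisfies $\|\sum c_ne_{\lambda_n}\|\le C\|c\|_{\ell^p}$ for some $p>1$ \cite{GuGu71}. If $N$ frequencies lie in $[t-T,t+T]$ with $T\ge2$, the sum of their exponentials has modulus at least $N/2$ on $[0,1/(6T)]$. So $N^2\le CN^{2/p}\log T$, and $N\le C(\log T)^C$ uniformly in $t$. There are thus points $t$ arbitrarily far from all the frequencies. For $f=e_t\chi_{[2,3]}$, a dyadic summation shows that $\sum_n|\ip f{e_{\lambda_n}}|\to0$ along these points. But the coefficient functionals are uniformly bounded, so $\|f\|\le C\sum_n|\ip f{e_{\lambda_n}}|$. This is a contradiction.
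\end{example}

\begin{remark}
We do not know whether every Ahlfors regular measure of non-integer dimension has a Schauder basis of exponentials. In particular, our results leave open the case of the nonlinear Julia sets considered in \cite{DuJo06}.
\end{remark}

\end{document}
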